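\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\uh}{\mathfrak H}
\newcommand{\CC}{\mathcal C}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title[Rational cuspidal classes]
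{Rational cuspidal classes need not come\\ from rational cuspidal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative answer to a question of Najman, Nie, Wei, Zhu, and Zou, which extends Ribet's question on $X_0(N)$ to the modular curves $X_H(N)$. On infinitely many of these curves, the canonical class contains a divisor supported on the cusps, but no Galois stable divisor of this kind. The failure occurs at both primes, $2$ and $3$, at which it was not excluded. In one family, it is governed exactly by a determinant of cubic residue symbols.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
Given $N\ge5$ and a subgroup $H\subset(\Z/N)^\times$ containing $-1$, let
\[
\Gamma_H(N):=\bigl\{\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)\in\SL_2(\Z)
\bigm| c\equiv0\bmod N,\ \ a\bmod N\in H\bigr\}.
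\]
We regard the corresponding modular curve $X_H(N)$ as a curve over $\Q$, a function being defined over $\Q$ if its $q$-expansion at $\infty$ has rational coefficients. The cusp $\infty$ is then a rational point.

The cusps give rise to two subgroups of the Jacobian $J_H(N)$. The \emph{cuspidal subgroup} $\CC_H(N)$ consists of the classes of all cuspidal divisors of degree $0$; it is finite by the Manin--Drinfeld theorem. The \emph{rational cuspidal divisor class group} $C_H(N)$ consists of the classes of the Galois stable ones. Thus,
\[
C_H(N)\subset\CC_H(N)(\Q)\subset J_H(N)(\Q)_\tors .
\]

For $X_0(N)$, Ribet asked whether the first inclusion is an equality, and Yoo \cite{Yoo} conjectured that it is. The equality was established for various families of curves and levels in \cite{Takagi,WY,GYYY,Lupoian}. Recently, Najman, Nie, Wei, Zhu, and Zou \cite{NNWZZ} proved that all three groups coincide for $X_0(N)$ and $X_1(N)$, at every level. For the intermediate curves, they found that $J_H(N)(\Q)_\tors/C_H(N)$ can be nontrivial, although it is always annihilated by $12$. In all cases that they could decide, the additional points are not cuspidal, and they ask \cite[Question 18.1]{NNWZZ} whether
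\begin{equation}\label{eq.question}
\CC_H(N)(\Q)=C_H(N)\quad\text{for all $N$ and $H$}.
\end{equation}
They prove this equality, for every $H$, if $N$ is a prime power, if $4\nmid N$ and $N$ has at most two odd prime divisors, and, by computer, if $N\le400$.

We show that \eqref{eq.question} is false, and that it fails at each of the two possible primes.

\begin{theorem}\label{th.answer}
If $N=63973=7\cdot13\cdot19\cdot37$ and $H=\langle-1,16\rangle$, then $C_H(N)$ has index $3$ in $\CC_H(N)(\Q)$. Furthermore, there are infinitely many pairs $(N,H)$ such that $\CC_H(N)(\Q)/C_H(N)$ has an element of order $6$.
\end{theorem}

The offending point comes from the canonical class. Let $K$ be a canonical divisor of $X_H(N)$, and put
\[
\kappa:=\bigl[K-(\deg K)\cdot\infty\bigr]\in J_H(N)(\Q).
\]

\begin{definition}\label{def.type}
Let $d\in\{3,8,24\}$. A pair $(N,H)$ is \emph{of type $d$} if $N=\ell_1\ell_2p_1p_2$ is a product of four distinct primes and $H=\langle-1,h\rangle$, where, for $i=1,2$,
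\begin{enumerate}
\item $h$ has order $d$ modulo $\ell_i$, and $k_i:=(\ell_i-1)/d$ is prime to $d$;
\item $h$ has order $d^2$ modulo $p_i$.
\end{enumerate}
Such a pair is \emph{nondegenerate} if $p_1$ and $p_2$ generate the group
\[
A:=(\Z/\ell_1\ell_2)^\times/(\text{$d$-th powers})\cong(\Z/d)^2 .
\]
\end{definition}

Our main theorem is the following statement, proved in \S\ref{proof.main}. It suffices to disprove \eqref{eq.question}, and its proof is independent of \cite{NNWZZ}.

\begin{theorem}\label{th.main}
Let $(N,H)$ be a nondegenerate pair of type $d$. Then $\kappa$ belongs to $\CC_H(N)(\Q)$, and its order modulo $C_H(N)$ is $\gcd(d,6)$.
\end{theorem}

For $d=3$, we can determine both inclusions completely, using the upper bounds of \cite{NNWZZ}. In this case, nondegeneracy means that the $2\times2$ matrix of the cubic residue symbols of $p_i$ modulo $\ell_j$, written additively, is invertible over $\F_3$.

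\begin{theorem}[see \S\ref{proof.rest}]\label{th.cubic}
For any pair $(N,H)$ of type $3$, the group $J_H(N)(\Q)_\tors/C_H(N)$ has order $3$ and is generated by $\kappa$. One has
\[
\CC_H(N)(\Q)=\begin{cases}
J_H(N)(\Q)_\tors&\text{if the pair is nondegenerate},\\
C_H(N)&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\subsection{An outline of the proof}
In \S\ref{S.prelim}, we restate the problem in terms of modular forms without zeros and compute the order of $\kappa$ modulo $C_H(N)$ from Streng's description \cite{Streng} of the rational modular units. In \S\ref{S.module}, we relate such forms over $\C$ to the $h$-invariant classes in Kubert's universal distribution \cite{Kubert.dist}. The key step is Lemma \ref{lem.key}, where we construct an invariant class whose weight cannot be attained by a sum of $h$-orbits. We work with Anderson's resolution of the universal distribution, see the appendix to \cite{Ouyang}. The idea of producing invariant classes by combining this resolution with the periodic resolution of a cyclic group is Anderson's double complex method, used for cyclotomic numbers in \cite{Das,AO}. The degenerate pairs are treated in \S\ref{s.degenerate}.

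\section{Preliminaries}\label{S.prelim}

From now on, $N>1$ is square free and prime to $6$, as is the case in Definition~\ref{def.type}. We abbreviate $\Gamma_H(N)$, $X_H(N)$, $J_H(N)$, $\CC_H(N)$, and $C_H(N)$ to $\Gamma$, $X$, $J$, $\CC$, and $C$.

\subsection{Prerequisites}\label{s.siegel}
Let $\uh$ be the upper half plane, $\ee(z):=\exp(2\pi\sqrt{-1}\,z)$, $q:=\ee(\tau)$, and $B_2(z):=z^2-z+\frac16$. For a row vector $a=(a_1,a_2)\in\Q^2\smallsetminus\Z^2$, the \emph{Siegel function} is
\[
g_a(\tau):=-q^{B_2(a_1)/2}\,\ee\bigl(\tfrac12a_2(a_1-1)\bigr)(1-q_a)
\prod_{n\ge1}(1-q^nq_a)(1-q^nq_a^{-1}),
\]
where $q_a:=\ee(a_1\tau+a_2)$. It has no zeros or poles in $\uh$. We say that $g_a$ has level $N$ if $Na\in\Z^2$. Define the character $\nu$ of $\SL_2(\Z)$ by $\eta^2|_1\gamma=\nu(\gamma)\eta^2$. It has order $12$, and $\nu(T)=\ee(\frac1{12})$ for $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By \cite[Chapter 2, \S1]{KL}, for $\gamma\in\SL_2(\Z)$ and $b\in2\Z^2$ one has
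\begin{equation}\label{eq.siegel}
g_a\circ\gamma=\nu(\gamma)g_{a\gamma},\qquad g_{-a}=-g_a,\qquad
g_{a+b}=\ee\bigl(\tfrac12(a_1b_2-a_2b_1)\bigr)g_a .
\end{equation}
Up to a constant factor, $g_a$ depends on $a\bmod\Z^2$ only.

A \emph{modular unit} is a modular function without zeros or poles in $\uh$. We use the following four known facts.
\begin{itemize}
\item[(F1)] For a prime $r$, the product of the functions $g_{a+u}$, $u\in(r^{-1}\Z/\Z)^2$, is a constant multiple of $g_{ra}$ whenever $ra\notin\Z^2$. The product of the functions $g_u$, $u\ne0$, is constant. See \cite[Chapter 2, \S4]{KL}.
\item[(F2)] Modulo constants, the Siegel functions of level $N$ generate a group whose rank is one less than the number $\frac12\prod_{r\mid N}(r^2-1)$ of cusps of $\Gamma(N)$. See \cite[Chapter 2, \S3]{KL}.
\item[(F3)] For any modular unit $u$ for $\Gamma(N)$, there is $j\ge0$ such that $u^{2^j}$ is a constant times a product of integral powers of Siegel functions of level $N$. See \cite[Chapter 4]{KL} and \cite{Kubert.root}.
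\item[(F4)] Any modular unit for $\Gamma_1(N)$ with rational $q$-expansion is a constant times a product of integral powers of the functions
\[
E_i:=q^{NB_2(i/N)/2}\prod_{n>0,\ n\equiv\pm i\bmod N}(1-q^n),\qquad0<i<N/2 .
\]
See \cite[Theorem 1.2]{Streng}, with $\tau$ replaced by $N\tau$.
\end{itemize}
Facts (F2) and (F3) are needed for the degenerate pairs only. The index of $E_i$ is regarded as a nonzero residue modulo $N$, up to sign. By the uniqueness of product expansions, the functions $E_i$ are multiplicatively independent modulo constants.

\subsection{Forms without zeros}\label{s.forms}
For $n\mid N$, let $V_n:=(n^{-1}\Z/\Z)^2$, so that $V_N$ is the direct sum of the groups $V_r$ over the primes $r\mid N$. A nonzero vector $v\in V_N$ has a representative $a\in2N^{-1}\Z^2$, unique modulo $2\Z^2$. By \eqref{eq.siegel}, the function $g_a^N$ depends on $v$ only; its Fourier coefficients lie in $\Q(\zeta_N)$. Put $G_v:=(g_a^N)^N$. For an element $x=\sum x_v[v]$ of the group ring $\Z[V_N]$, let
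\[
\eps(x):=\sum_{v\ne0}x_v,\qquad
G(x):=\prod_{v\ne0}G_v^{x_v},\qquad
F(x):=\eta^{2\eps(x)}/G(x).
\]
Since $N^2\equiv1\bmod12$, for all $\gamma\in\SL_2(\Z)$ we have
\begin{equation}\label{eq.transform}
G(x)\circ\gamma=\nu(\gamma)^{\eps(x)}G(x\gamma),\qquad
F(x)|_{\eps(x)}\gamma=F(x\gamma),\qquad G_{-v}=-G_v .
\end{equation}
We call $\eps(x)$ the \emph{weight} of $x$.

For example, let $\xi_i:=\sum_{t\in\Z/N}[(i/N,t/N)]$, $i\not\equiv0\bmod N$. This element has weight $N$, and the product expansions show that $G(\xi_i)$ is proportional to $E_i^{N^2}$. If $\gamma\in\Gamma_0(N)$ has upper left entry $a$, then $\xi_i\gamma=\xi_{ai}$. Therefore,
\begin{equation}\label{eq.E}
E_i\circ\gamma\in\C^\times E_{ai},
\end{equation}
and $\Psi:=\eta^2/E_1^{N^3}$ is a form of weight $1$ for $\Gamma_1(N)$.

By a \emph{unit form} we mean a modular form which is meromorphic at the cusps and has no zeros or poles in $\uh$. It is \emph{rational} if its $q$-expansion is. Thus, $\Psi$ is a rational unit form for $\Gamma_1(N)$.

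\begin{lemma}\label{lem.reduction}
Assume that $\Gamma$ has no elliptic elements, and let $j\in\Z$. Then $j\kappa\in\CC$ if and only if $\Gamma$ has a unit form of weight $2j$, and $j\kappa\in C$ if and only if $\Gamma$ has a rational unit form of weight $2j$.
\end{lemma}

\begin{proof}
Let $\mathbf j$ be the modular invariant, and take for $K$ the divisor of the differential $d\mathbf j$; it is Galois stable. The meromorphic forms of weight $2j$ are the products $f\cdot(q\,d\mathbf j/dq)^j$, $f\in\C(X)$. As the map $\uh\to X$ is unramified, such a product is a unit form if and only if $\dv f+jK$ is cuspidal. It has rational $q$-expansion if and only if $f\in\Q(X)$. It remains to recall that $\infty$ is a rational cusp and that, by Hilbert's Theorem 90, any Galois stable principal divisor is the divisor of a function in $\Q(X)$.
\end{proof}

\subsection{The canonical class over \texorpdfstring{$\Q$}{Q}}
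The next statement does not require nondegeneracy.

\begin{proposition}\label{prop.order}
If $(N,H)$ is of type $d$, then $\Gamma$ has no elliptic elements and $\kappa$ has order $\gcd(d,6)$ modulo $C$.
\end{proposition}

\begin{proof}
An elliptic element has trace $0$ or $\pm1$. If there were one, $H$ would contain a root $a$ of $z^2+1$ or $z^2+z+1$. Then $a^2=h^i$ would have the same prime order modulo all four primes. Modulo $p_1$, this forces $d\mid i$, so that $h^i\equiv1\bmod\ell_1$, a contradiction. Hence, Lemma \ref{lem.reduction} applies.

The form $\eta^{24}$ shows that $6\kappa\in C$. The index of $\pm\Gamma_1(N)$ in $\Gamma$ divides $d^2$ and, by \eqref{eq.E}, the norm of $\Psi^2$ to $\Gamma$ is proportional to a rational unit form. Thus, $d^2\kappa\in C$, and the order of $\kappa$ divides $\gcd(d^2,6)=\gcd(d,6)$.

Conversely, let $F$ be a rational unit form of weight $2j$ for $\Gamma$. Applying (F4) to $F/\Psi^{2j}$, we obtain
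\[
F=\mathrm{const}\cdot\eta^{4j}\prod_{0<i<N/2}E_i^{n_i},\qquad n_i\in\Z .
\]
By \eqref{eq.E} and the independence of the functions $E_i$, the exponent $n_i$ is constant on each orbit of $H$ in $(\Z/N\smallsetminus0)/{\pm1}$. Given $i\ne0$, pick a prime $r\mid N$ not dividing $i$. The length of the orbit of $i$ in $\Z/N$ is divisible by the order of the image of $H$ in $(\Z/r)^\times$, hence by $\operatorname{lcm}(2,d)$. After passing to the quotient by $\pm1$, the length is divisible by $\frac12\operatorname{lcm}(2,d)=\gcd(d,12)$. Therefore, $\gcd(d,12)$ divides $\sum n_i$.

On the other hand, the order of $F$ at $\infty$ is the integer
\[
\frac{2j+N\sum n_i}{12}+\frac1N\sum n_i\,\frac{i(i-N)}2 .
\]
Since $N$ is prime to $12$, it follows that $2j+N\sum n_i\equiv0\bmod12$. Thus, $\gcd(d,12)$ divides $2j$; for $d=3,8,24$, this means that $j$ is divisible by $3,2,6$, respectively.
\end{proof}

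\section{The distribution module}\label{S.module}

\subsection{The resolution}\label{s.resolution}
For a prime $r\mid N$, let $S_r\in\Z[V_r]$ be the sum of all elements $[u]$, $u\in V_r\smallsetminus0$, and let $\Fr_r[v]:=[rv]$. Define
\[
\partial_r\colon\Z[V_{N/r}]\to\Z[V_N],\qquad \partial_ry:=S_ry+(1-\Fr_r)y .
\]
By (F1), each function $G(\partial_ry)$ is constant. One has $\partial_r\partial_s=\partial_s\partial_r$ on $\Z[V_{N/rs}]$. Hence, introducing anticommuting symbols $e_r$, we obtain a complex $L=L(N)$,
\begin{gather*}
L_j:=\bigoplus_{r_1<\dots<r_j}\Z[V_{N/r_1\cdots r_j}]\,e_{r_1}\cdots e_{r_j},\\
\partial(y\,e_{r_1}\cdots e_{r_j}):=\sum_i(-1)^{i-1}(\partial_{r_i}y)\,e_{r_1}\cdots\widehat{e_{r_i}}\cdots e_{r_j}.
\end{gather*}
The automorphisms of $V_N$ act on $L$ by chain maps. The group $M:=H_0(L)$ is the \emph{universal ordinary distribution} on $V_N$. The next lemma is due to Kubert \cite{Kubert.dist} and Anderson \cite[Appendix]{Ouyang}; at square free level, its proof is short.

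\begin{lemma}\label{lem.exact}
One has $H_j(L)=0$ for $j>0$. The group $M$ is free of rank $\prod_{r\mid N}(r^2-1)$, and the subgroup $M^+$ fixed by $v\mapsto-v$ has half this rank.
\end{lemma}

\begin{proof}
To a basis element $[v]e_{r_1}\cdots e_{r_j}$, assign the sum of $j$ and the number of primes dividing the order of $v$. In the differential, the terms $S_r$ preserve this number and the terms $1-\Fr_r$ decrease it. The associated graded complex is the tensor product of the complexes $\Z\to\Z[V_r]$, $1\mapsto S_r$. Each of these maps is injective with free cokernel of rank $r^2-1$, and the trace of $v\mapsto-v$ on the cokernel is $0$.
\end{proof}

\subsection{Invariant classes}\label{s.invariant}
For the rest of the paper, fix a pair $(N,H)$ of type $d$. Let $h$ act on $V_N$ by $(s,t)\mapsto(hs,h^{-1}t)$. This automorphism has order $d^2$, and it normalizes the group generated by $T\colon(s,t)\mapsto(s,s+t)$. Put
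\[
\Nm:=1+h+\dots+h^{d^2-1}.
\]
Choose $\gamma_h\in\SL_2(\Z)$ congruent to $\operatorname{diag}(h,h^{-1})$ modulo $N$. Then $\Gamma$ is generated by $\pm\Gamma_1(N)$ and $\gamma_h$.

\begin{lemma}\label{lem.to.form}
If $x\in\Z[V_N]$ is $T$-invariant and $(h-1)x\in\partial L_1$, then $F(x)$ is a unit form of weight $\eps(x)$ for $\Gamma_1(N)$ and $F(x)|\gamma_h=\pm F(x)$.
\end{lemma}

\begin{proof}
The group $\Gamma_1(N)$ acts on $V_N$ through the powers of $T$, and the first assertion follows from \eqref{eq.transform}. Next, $F(x)|\gamma_h=F(hx)=cF(x)$, where $c=G(x-hx)$ is constant. It is a root of unity, since $\gamma_h^{d^2}\in\Gamma_1(N)$. By the construction of $G_v$, it is also the $N$-th power of an element of $\Q(\zeta_N)$. The roots of unity in this field have order dividing $2N$; hence, $c=\pm1$.
\end{proof}

\begin{lemma}\label{lem.from.form}
If $\kappa\in\CC$, there is $x\in\Z[V_N]$ such that $(h-1)x\in\partial L_1$ and $\eps(x)\not\equiv0\bmod3$.
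\end{lemma}

\begin{proof}
Let $F$ be a unit form of weight $2$ for $\Gamma$. Applying (F3) to $\Psi^2/F$, we find an integer $t$ prime to $3$ and an element $y\in\Z[V_N\smallsetminus0]$ such that $(\eta^4/F)^t$ is proportional to $G(y)$. The action of $T^N$ gives $\eps(y)\equiv2t\bmod12$, and that of $\gamma_h$ shows that $G(hy-y)$ is constant. Let $x$ be the sum of $y$ and its image under $v\mapsto-v$. Then $\eps(x)\not\equiv0\bmod3$ and $G(hx-x)$ is constant.

The coefficient of $[0]$ vanishes on $\partial L_1$ and defines a nonzero functional on $M^+$. Its kernel $M_0^+$ is a free abelian group of the rank appearing in (F2). Modulo constants, $G(M_0^+)$ contains all functions $G_v^2$, so it has the same rank. Thus, $G$ modulo constants is injective on $M_0^+$. The class of $hx-x$ lies in $M_0^+$, and it must vanish.
\end{proof}

\subsection{The two pairs of primes}\label{s.split}
Put $m:=\ell_1\ell_2$ and $P:=p_1p_2$, and let $\pi\colon V_N=V_m\oplus V_P\to V_P$ be the projection. As a graded group,
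\[
L=B\oplus L',
\]
where $B$ and $L'$ are spanned by the basis elements $[v]e_{r_1}\cdots e_{r_j}$ with $\pi(v)=0$ and $\pi(v)\ne0$, respectively. The summand $L'$ is a subcomplex. On $B$, we have
\begin{equation}\label{eq.split}
\partial=\partial_B+\partial',\qquad\partial':=S_{p_1}\iota_1+S_{p_2}\iota_2\colon B\to L',
\end{equation}
where $\iota_i$ is the contraction removing $e_{p_i}$. The complex $(B,\partial_B)=L/L'$ is the Koszul complex of the two operators $1-\Fr_{p_1}$, $1-\Fr_{p_2}$ acting on $L(m)$. By Lemma~\ref{lem.exact}, the complex $L(m)\otimes\F_3$ has homology in degree $0$ only. Hence,
\begin{equation}\label{eq.vanish}
H_j(B\otimes\F_3)=0\quad\text{for $j>2$}.
\end{equation}

The $T$-orbits in $V_{p_i}\smallsetminus0$ are the sets $\{(s,*)\}$ and the points $(0,s)$, where $s\ne0$. Since $h$ has order $d^2$ modulo $p_i$, the group $\langle h\rangle$ permutes them freely. It follows that the group $(L_0')^T$ of $T$-invariants is a free $\Z[\langle h\rangle]$-module, and that
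\begin{equation}\label{eq.Q}
S_{p_i}=\Nm Q_i\quad\text{for some $T$-invariant $Q_i\in\Z[V_{p_i}\smallsetminus0]$}.
\end{equation}

\section{Proof of the main theorem}

\subsection{An invariant class}\label{s.key}
In this subsection, the pair $(N,H)$ is nondegenerate. Write $A=A_1\times A_2$, where $A_i$ is the quotient of $(\Z/\ell_i)^\times$ by the $d$-th powers, and let $\alpha\in A$ be the class of $h$. Since $k_i$ is prime to $d$, the element $\alpha$ projects to a generator of each factor, so that $A=\langle\alpha\rangle\times A_1=\langle\alpha\rangle\times A_2$. Denote by $\sigma,\sigma_1,\sigma_2\in\Z[A]$ the sums of all elements of $\langle\alpha\rangle$, $A_1$, $A_2$, respectively. Then
\begin{equation}\label{eq.sigma}
\sigma\sigma_1=\sigma\sigma_2 .
\end{equation}

The group $(\Z/m)^\times$ acts on $V_m$ by scalar multiplication. The induced action on $B$ commutes with $\partial_B$, $h$, and $T$. Let $B^\circ\subset B$ be the subcomplex fixed by $T$ and by the $d$-th powers. It is a differential graded module over the Koszul algebra
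\[
R:=\Z[A]\otimes\textstyle\bigwedge(e_{p_1},e_{p_2}),\qquad\partial e_{p_i}=1-\Fr_{p_i},
\]
where $\Fr_{p_i}$ is identified with the class of $p_i$ in $A$. By nondegeneracy, $\partial R_1$ is the augmentation ideal of $\Z[A]$. Hence, we can choose $\beta,\mu\in R_1$ so that
\[
\partial\beta=\alpha-1,\qquad\partial\mu=d-\sigma_1 .
\]
Put $\lambda:=\sigma\beta$; then $\partial\lambda=0$.

For $i=1,2$, define
\[
x_i:=\sum_s\sum_{t\in\Z/\ell_i}[(s/\ell_i,t/\ell_i)],\qquad
y_i:=\sum_s[(0,s/\ell_i)],
\]
where $s$ runs over the $k_i$ nonzero $d$-th powers modulo $\ell_i$. These elements and their products lie in $B_0^\circ$, and
\begin{equation}\label{eq.S}
S_{\ell_i}=\sigma_i(x_i+y_i).
\end{equation}
The automorphism $h$ acts as $\alpha$ on $x_1$, $x_2$, $x_1x_2$, and as $\alpha^{-1}$ on $y_1$, $y_2$, $y_1y_2$. Let $z:=x_1x_2-y_1y_2$, and define $w_j\in B^\circ_j$ by
\[
w_0:=x_1x_2+\alpha(y_1y_2),\qquad
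w_1:=\beta z,\qquad
w_2:=\mu\lambda z+\lambda(y_1e_{\ell_2}-x_2e_{\ell_1}).
\]
By the \emph{coefficients} of an element of $L$ we mean the elements of $\Z[V_N]$ that multiply the monomials $e_{r_1}\cdots e_{r_j}$.

\begin{lemma}\label{lem.w}
One has
\begin{enumerate}
\item $(h-1)w_0=\partial_Bw_1$;
\item $\Nm w_1=\partial_Bw_2$;
\item $(h-1)w_2=0$;
\item all coefficients of $w_1$ and $w_2$ have augmentation divisible by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) are equal to $(\alpha-1)z$. Each term of $w_2$ contains the factor $\sigma$, and $h$ acts on it as $\alpha^{\pm1}$; this gives (3). The augmentation of $\sigma$ is $d$, and that of $z$ is $k_1k_2(m-1)\equiv0\bmod d$; this gives (4).

For (2), note that $\Nm$ acts as $d\sigma$ on both $x_1x_2$ and $y_1y_2$. Hence, $\Nm w_1=d\lambda z$. The elements $\sigma y_1=\sigma_1y_1$ and $\sigma x_2=\sigma_2x_2$ are fixed by all invertible scalars on $V_{\ell_1}$ and $V_{\ell_2}$, respectively. In particular, they are annihilated by $1-\Fr_{\ell_2}$ and $1-\Fr_{\ell_1}$, respectively. Using \eqref{eq.S} and the Leibniz rule, we obtain
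\begin{align*}
\partial_B(\mu\lambda z)&=(d-\sigma_1)\lambda z,\\
\partial_B(\lambda y_1e_{\ell_2})&=-\lambda\sigma_2(y_1x_2+y_1y_2),\\
\partial_B(-\lambda x_2e_{\ell_1})&=\lambda\sigma_1(x_1x_2+y_1x_2).
\end{align*}
By \eqref{eq.sigma}, we have $\lambda\sigma_1=\lambda\sigma_2$, so that the last two lines add up to $\sigma_1\lambda z$. Thus, $\partial_Bw_2=d\lambda z$.
\end{proof}

\begin{lemma}\label{lem.key}
There is a $T$-invariant element $x\in\Z[V_N]$ such that
\[
(h-1)x\in\partial L_1\quad\text{and}\quad\eps(x)\equiv2k_1k_2\bmod d .
\]
\end{lemma}

\begin{proof}
With $Q_i$ as in \eqref{eq.Q}, let
\[
u_1:=Q_1\,\iota_1w_2+Q_2\,\iota_2w_2\in L_1'.
\]
Since $h$ acts by ring automorphisms and fixes $w_2$, we have $\Nm u_1=\partial'w_2$. By \eqref{eq.split} and Lemma \ref{lem.w},
\[
\Nm(w_1+u_1)=\partial w_2,\qquad
\partial(w_1+u_1)=(h-1)w_0+b,
\]
where $b:=\partial'w_1+\partial u_1\in(L_0')^T$. Applying $\Nm$ to the second identity and using the first, we get $\Nm b=\partial\partial w_2=0$. As $(L_0')^T$ is a free $\Z[\langle h\rangle]$-module, $b=(h-1)u_0$ for some $u_0\in(L_0')^T$. The element $x:=w_0+u_0$ is $T$-invariant, and
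\[
(h-1)x=\partial(w_1+u_1).
\]

To find the weight of $x$, consider the projection $\pi_*\colon\Z[V_N]\to\Z[V_P]$. By Lemma~\ref{lem.w}(4), it takes $\partial'w_1$ and all coefficients of $u_1$ to multiples of $d$. Furthermore,
\[
\pi_*\partial_{p_i}=\partial_{p_i}\pi_*,\qquad
\pi_*\partial_{\ell_i}=(\ell_i^2-\Fr_{\ell_i})\pi_* .
\]
Hence, $\pi_*b\equiv0\bmod d$, that is, $\pi_*u_0$ is $h$-invariant modulo $d$. This element is supported on $V_P\smallsetminus0$, where all orbits have length $d^2$. Therefore, $\eps(u_0)\equiv0\bmod d$, and
\[
\eps(x)\equiv\eps(w_0)=k_1k_2(m+1)\equiv2k_1k_2\bmod d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th.main}}\label{proof.main}
The point $\kappa$ is rational, and its order modulo $C$ is given by Proposition \ref{prop.order}. By Lemma \ref{lem.reduction}, to prove that $\kappa\in\CC$ it suffices to find a unit form for $\Gamma$ of weight $2j$ with $j$ prime to $\gcd(d,6)$. Let $x$ be as in Lemma \ref{lem.key}, so that $F(x)|\gamma_h=\pm F(x)$ by Lemma \ref{lem.to.form}.

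If $d=3$, take $F(x)^2$; here, $j=\eps(x)$ is prime to $3$.

Let $d=8$ or $24$. Put $v:=(0,1/\ell_1)$ and $x':=\sum_{0\le i<d/2}h^i[v]$. This element is $T$-invariant, and $hx'-x'=[-v]-[v]$, since $h^{d/2}\equiv-1\bmod\ell_1$. By \eqref{eq.transform}, $F(x')$ is a unit form of weight $d/2$ for $\Gamma_1(N)$, and $F(x')|\gamma_h=-F(x')$. Thus, one of the two forms $F(x)$, $F(x)F(x')$ is fixed by $\gamma_h$. Its weight is an even number $2j\equiv2k_1k_2\bmod d/2$, so that it is a unit form for $\Gamma$. Finally, $j$ is congruent to $k_1k_2$ modulo $d/4=\gcd(d,6)$, and $k_1k_2$ is prime to $d$.
\qed

\begin{remark}
The cancellation in Lemma \ref{lem.w}(2) has a classical meaning. Up to constants, the products of Siegel functions corresponding to the $A$-orbits of $x_1x_2$ and of $y_1y_2$ are both equal to
\[
\bigl(\eta(\tau)\eta(m\tau)/\eta(\ell_1\tau)\eta(\ell_2\tau)\bigr)^2 .
\]
If $m$ were prime, the two analogous products would be inverse to each other. One would have to take a difference instead of the sum $w_0$, and the weight would be divisible by $d$.
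\end{remark}

\begin{remark}
The discrepancy between the orders $d$ and $d^2$ is also essential. If $h$ had order $3$ modulo all four primes, $\Gamma$ would have an elliptic point of order $3$, and the weight of any unit form would be divisible by $3$.
\end{remark}

\subsection{Degenerate pairs}\label{s.degenerate}
In this subsection, $d=3$. Fix an element $x\in\Z[V_N]$ such that $(h-1)x\in\partial L_1$. For $n\mid N$, let $W_n\subset V_N$ be the set of vectors of order exactly $n$, and let $\eps_n(x):=\sum_{v\in W_n}x_v$. Then
\begin{equation}\label{eq.eps}
\eps=\eps_{\ell_1}+\eps_{\ell_2}+\eps_m+\eps',\qquad\text{where}\quad\eps'(x):=\sum_{\pi(v)\ne0}x_v .
\end{equation}

\begin{lemma}\label{lem.big}
One has $\eps'(x)\equiv0\bmod3$.
\end{lemma}

\begin{proof}
In this proof, all complexes are tensored with $\F_3$. As $r^2\equiv1\bmod3$ for each prime $r\mid N$, the functional $\eps'$ descends to $\bar M:=M\otimes\F_3$.

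The automorphism $h^3$ is trivial on $V_m$ and acts freely on $V_P\smallsetminus0$. Let $\theta$ be the involution of $V_N$ which is trivial on $V_m$ and interchanges the two coordinates on $V_P$. Then $\Sigma:=\langle h^3,\theta\rangle$ is the symmetric group on three letters. It acts trivially on $B$. The terms of $L'$ are projective $\F_3[\Sigma]$-modules, being free over the Sylow $3$-subgroup. Consider the exact sequence of hypercohomology
\[
\HH^0(\Sigma;L')\longrightarrow\HH^0(\Sigma;L)\longrightarrow\HH^0(\Sigma;B).
\]
The first group is a quotient of $(L_0')^\Sigma$, and the second is $\bar M^\Sigma$ by Lemma \ref{lem.exact}. The third injects into $H_0(B)$, because $H^j(\Sigma;H_j(B))=0$ for all $j>0$: this follows from \eqref{eq.vanish} and from $H^1(\Sigma;\F_3)=H^2(\Sigma;\F_3)=0$. Since $B_0\subset L_0^\Sigma$, we conclude that each class in $\bar M^\Sigma$ is represented by an element of $B_0\oplus(L_0')^\Sigma$. The functional $\eps'$ vanishes on both summands. Applying this to the $\Sigma$-invariant class of $x+\theta x$, we obtain $2\eps'(x)=0$ in $\F_3$.
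\end{proof}

Let $n\mid m$, $n>1$. A function on $W_n$ is extended by zero to $V_N$, and then by linearity to $\Z[V_N]$. Call it \emph{balanced} if it vanishes on $S_r[v]$ for every prime $r\mid n$ and every $v\in W_{n/r}$. For a balanced function $f$ and a prime $r\mid N$, we have
\begin{equation}\label{eq.balanced}
f\circ\partial_r=0\quad\text{if $r\mid n$},\qquad
f\circ\partial_r=f\circ(1-\Fr_r)\quad\text{if $r\nmid n$}.
\end{equation}

\begin{lemma}\label{lem.test}
Assume that there are balanced functions $\psi\colon W_n\to\F_3$ and $\rho_r\colon W_n\to\Z_{(3)}$, one for each prime $r\mid N/n$, such that, on $W_n$,
\begin{enumerate}
\item $\psi\circ h=\psi+1$ and $\rho_r\circ h=\rho_r$;
\item $\rho_r\equiv\psi\circ(\Fr_r-1)\bmod3$;
\item $\rho_r\circ(\Fr_s-1)=\rho_s\circ(\Fr_r-1)$ for all primes $r,s\mid N/n$.
\end{enumerate}
Then $\eps_n(x)\equiv0\bmod3$.
\end{lemma}

\begin{proof}
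Define $\rho\colon L_1\to\Z_{(3)}$ by $\rho(\sum c_re_r):=\sum_{r\nmid n}\rho_r(c_r)$. By \eqref{eq.balanced} and (3), it vanishes on $\partial L_2$. Write $(h-1)x=\partial c$. Then $\Nm c$ is a cycle, hence a boundary by Lemma \ref{lem.exact}. Thus, $9\rho(c)=\rho(\Nm c)=0$, and $\rho(c)=0$. Modulo $3$, we now have
\[
\eps_n(x)=\psi\bigl((h-1)x\bigr)=\psi(\partial c)=-\rho(c)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop.degenerate}
For a degenerate pair of type $3$, one has $\kappa\notin\CC$.
\end{proposition}

\begin{proof}
By \eqref{eq.eps} and Lemmas \ref{lem.from.form} and \ref{lem.big}, it suffices to construct functions as in Lemma \ref{lem.test} for $n=\ell_1$, $\ell_2$, and $m$.

Let $\ind_i\colon(\Z/\ell_i)^\times\to\F_3$ be the homomorphism with $\ind_ih=1$. When a value of $\ind_i$ is used as a coefficient in $\Z_{(3)}$, we take its representative in $\{0,1,2\}$. For $v=(a/\ell_i,b/\ell_i)\ne0$, put
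\[
\bigl(\psi_i(v),\sg(v),\wt(v)\bigr):=\begin{cases}
(\ind_ia,\ 1,\ 1/\ell_i)&\text{if $a\not\equiv0\bmod\ell_i$},\\
(-\ind_ib,\ -1,\ 1)&\text{if $a\equiv0\bmod\ell_i$}.
\end{cases}
\]
The functions $\sg$ and $\wt$ are invariant under $h$ and under scalars, and $\wt\equiv1\bmod3$. For a scalar $t$, we have
\[
\psi_i(hv)=\psi_i(v)+1,\qquad\psi_i(tv)=\psi_i(v)+\sg(v)\ind_it .
\]
On each of the two sets $\sg=\pm1$, the function $\psi_i$ takes its three values equally often, and $\wt$ is a constant with total sum $\ell_i-1$.

For $n=\ell_i$, take $\psi:=\psi_i$ and $\rho_r:=(\ind_ir)\cdot\sg\cdot\wt$. These functions are balanced and satisfy (1) and (2), and both sides of (3) vanish.

For $n=m$, write $v=v_1+v_2$ with $v_i\in W_{\ell_i}$, and take $\psi(v):=\psi_1(v_1)$. This function is balanced, as $\psi_1$ has sum zero and $\ell_2^2-1\equiv0\bmod3$. Let
\[
f(v):=\sg(v_1)\wt(v_1)\wt(v_2)\cdot\begin{cases}
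-2&\text{if $\psi_1(v_1)=\psi_2(v_2)$},\\
1&\text{otherwise}.
\end{cases}
\]
Then $f$ is balanced, it is invariant under $h$ and under the scalars that are cubes, and $f(v)\equiv\sg(v_1)\bmod3$. Since the pair is degenerate, $p_1$ and $p_2$ generate a cyclic subgroup of $A$. Choose $t\in(\Z/m)^\times$ and $j_1,j_2\ge0$ so that $p_i=t^{j_i}$ in $A$, and put
\[
\rho_{p_i}(v):=(\ind_1t)\sum_{0\le k<j_i}f(t^kv).
\]
These functions are balanced and $h$-invariant, and $\rho_{p_i}(v)\equiv\sg(v_1)\ind_1p_i\bmod3$, which is (2). Both sides of (3) are obtained by applying to $(\ind_1t)f$ the polynomial $(t^{j_1}-1)(t^{j_2}-1)/(t-1)$ in the operator $t$.
\end{proof}

\subsection{Proof of Theorems \ref{th.cubic} and \ref{th.answer}}\label{proof.rest}
Here, we use two results of \cite{NNWZZ}. By Theorem 1.2 of that paper, every rational torsion point of the Jacobian of $X_1(N)$ is the class of a Galois stable cuspidal divisor. By Theorem 1.4, the $3$-primary part of $J(\Q)_\tors/C$ has order at most $3$ for any pair $(N,H)$.

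For a pair of type $3$, the covering $X_1(N)\to X$ is defined over $\Q$ and has degree $9$. Pulling back and pushing forward, we see that $9J(\Q)_\tors\subset C$.  Hence, $J(\Q)_\tors/C$ has order at most $3$ and, by Proposition \ref{prop.order}, it has order $3$ and is generated by $\kappa$. According to Theorem \ref{th.main} and Proposition \ref{prop.degenerate}, this generator is cuspidal if and only if the pair is nondegenerate. This proves Theorem \ref{th.cubic}.

Now take $(\ell_1,\ell_2,p_1,p_2)=(7,13,19,37)$ and $h=16$. The orders of $h$ modulo these primes are $3,3,9,9$, and $(k_1,k_2)=(2,4)$, so that the pair is of type $3$. The nonzero cubes are $\pm1$ modulo $7$ and $\pm1,\pm5$ modulo $13$. Using the class of $2$ as a generator of each factor of $A$, we find that $19$ and $37$ have coordinates $(1,2)$ and $(1,1)$, respectively. Thus, the pair is nondegenerate, and the first assertion of Theorem \ref{th.answer} follows from Theorem \ref{th.cubic}.

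For the second assertion, let $d=24$. By Dirichlet's theorem, there are distinct primes $\ell_1,\ell_2\equiv25\bmod576$; for them, $k_i\equiv1\bmod24$. For $i=1,2$, there are infinitely many primes $p_i\equiv1\bmod576$ that are primitive roots modulo $\ell_i$ and congruent to $1$ modulo $\ell_{3-i}$. The Chinese remainder theorem provides an element $h$ with the required orders. The resulting pairs are nondegenerate of type $24$, and Theorem \ref{th.main} applies.
\qed

\medskip
We have not determined the quotient for general $N$ and $H$. In particular, the bounds of \cite{NNWZZ} leave room for a larger $2$-primary part than the one found here.

\begin{problem}
Is the group $\CC_H(N)(\Q)/C_H(N)$ always cyclic of order dividing $6$?
\end{problem}

\end{document}
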